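\documentclass[a4paper,UKenglish]{lipics-v2021}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Primes}{\mathbb{P}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\IM}[2]{\equiv^{\mathrm{IM}}_{#1,#2}}
\newcommand{\CFI}[3]{\mathsf{CFI}[#1,#2,#3]}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{A Short Proof of the Limitations of the Invertible-Map Equivalences}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Limitations of the Invertible-Map Equivalences}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Finite Model Theory}
\keywords{invertible-map equivalence, CFI-structures, rank logic, group algebras}

\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of a theorem of Dawar, Gr\"adel, and Lichter: for every~$k$, there are non-isomorphic Cai-F\"urer-Immerman structures over a ring $\Z_{2^i}$ that the invertible-map equivalence $\IM{k}{\Primes}$, for the set $\Primes$ of all primes, fails to separate. The known proof rests on two long papers, one for characteristic~$2$ and one for odd characteristics, and on a further argument that joins them.

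We treat all primes by one argument. The base graph is complete, and the required invertible map is a single unit of a commutative group algebra. It is obtained by iterating a polynomial in three variables that acts as a majority vote; in characteristic~$2$ this polynomial is $xy+yz+zx$. The proof also yields explicit bounds.
\begin{itemize}
\item For $k$ pebbles, the ring $\Z_{2^{k+1}}$ and the complete graph on $4^k+k$ vertices suffice.
\item With base graphs of maximum degree~$3$, the size of the structures drops from super-exponential to $2^{O(k)}$.
\end{itemize}
\end{abstract}

\section{Invertible-map equivalences and their pebble game}
\label{sec:game}

The invertible-map equivalences $\IM{k}{Q}$, indexed by a number $k$ and a set $Q$ of primes, are approximations of isomorphism on finite structures. They go beyond the Weisfeiler-Leman method, which compares definable relations by counting tuples, and which Cai, F\"urer, and Immerman~\cite{CFI92} showed to be incomplete in every fixed dimension. Their examples, the CFI-structures, encode linear equations over~$\F_2$ and can therefore be told apart by linear algebra. This observation led to rank logic~\cite{DGHL09}. To analyse that logic, Dawar and Holm~\cite{DH17} introduced the equivalences $\IM{k}{Q}$, which read definable relations as matrices and compare them up to simultaneous similarity over $\F_p$, for $p\in Q$.

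We work with their description by the \emph{invertible-map game}~\cite{DH17}. Spoiler and Duplicator play on structures $\mfA$ and $\mfB$ with universes $A$ and $B$ of equal size. There are $k$ pairs of pebbles, initially off the board, and a round has three steps.
\begin{enumerate}
\item Spoiler names a prime $p\in Q$ and a number $m\geq 1$ with $2m\leq k$, and picks up a sequence of $2m$ pebble pairs.
\item Duplicator presents partitions $(P_j)_{j\in J}$ of $A^m\times A^m$ and $(P'_j)_{j\in J}$ of $B^m\times B^m$, together with an invertible $B^m\times A^m$ matrix $S$ over $\F_p$ such that
\[ S M_j = M'_j S \qquad\text{for all } j\in J, \]
where $M_j$ and $M'_j$ are the characteristic $0/1$-matrices of $P_j$ and $P'_j$.
\item Spoiler selects $j\in J$. He places the lifted pebbles of $\mfA$ on a tuple in $P_j$ and those of $\mfB$ on a tuple in $P'_j$.
\end{enumerate}
We have $\mfA\IM{k}{Q}\mfB$ if Duplicator can play forever in such a way that the pebble pairs always define a partial isomorphism. Note that Spoiler may change the prime from round to round.

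The logical counterpart of the game is $\mathrm{LA}^k(Q)$, the infinitary $k$-variable logic with quantifiers for all linear-algebraic operators over finite fields whose characteristic lies in~$Q$. Every sentence of fixed-point logic extended by such operators translates into $\mathrm{LA}^k(Q)$ for some~$k$. We refer to Dawar, Gr\"adel, and Pakusa~\cite{DGP19} for these logics and for the following fact, which we need only for a corollary in Section~\ref{sec:conclusion}.

\begin{theorem}[\cite{DGP19}]\label{thm:logic}
Let $k\geq 2$. If $\mfA\IM{k}{Q}\mfB$, then $\mfA$ and $\mfB$ satisfy the same sentences of $\mathrm{LA}^k(Q)$.
\end{theorem}

\section{Lower bounds from generalised CFI-structures}
\label{sec:earlier}

We briefly describe the existing proof and what ours takes from earlier work. None of the results quoted in this section is used in Section~\ref{sec:proof}.

A structure $\CFI{G}{\Z_q}{\lambda}$ is built from a connected ordered base graph $G=(V,E,\leq)$ and a function $\lambda\colon E\to\Z_q$ that assigns a \emph{twist} to each edge. For $q=2^i$ it has two standard properties, see~\cite{Lichter23}:
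\begin{itemize}
\item Two such structures over $G$ are isomorphic exactly when their total twists $\sum\lambda=\sum_{e\in E}\lambda(e)$ agree.
\item Given the structure, one can decide in polynomial time whether $\sum\lambda=0$.
\end{itemize}

Gr\"adel and Pakusa~\cite{GP19} showed that, on CFI-structures over a prime field, rank operators of a different characteristic add nothing to counting. Dawar, Gr\"adel, and Pakusa extended this to all linear-algebraic operators. They implement a test for simultaneous similarity in fixed-point logic with counting, using the definability of orbits and Maschke's Theorem.

\begin{theorem}[\cite{DGP19}]\label{thm:dgp}
For every prime $p$ and every $k$, some non-isomorphic CFI-structures over $\F_p$ are $\IM{k}{\Primes\setminus\{p\}}$-equivalent.
\end{theorem}

Lichter dealt with the case where the characteristic divides the order of the automorphism group. He spreads the twist over a base graph of large degree, girth, and connectivity by means of sets of local shifts called \emph{blurers}. His matrix $S$ is assembled orbit by orbit, in an intricate recursion on the arity~$m$.

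\begin{theorem}[\cite{Lichter23}]\label{thm:lichter}
For every $k$, some non-isomorphic CFI-structures over a ring $\Z_{2^i}$ are $\IM{k}{\{2\}}$-equivalent.
\end{theorem}

Dawar, Gr\"adel, and Lichter~\cite{DGL23} proved that for every $k$ there are $G$, $i$, and $\lambda,\sigma$ with $\sum\sigma=\sum\lambda+2^{i-1}$ for which $\CFI{G}{\Z_{2^i}}{\lambda}\IM{k}{\Primes}\CFI{G}{\Z_{2^i}}{\sigma}$. They start from the proof of Theorem~\ref{thm:lichter}, check that the proof of Theorem~\ref{thm:dgp} carries over to Lichter's structures, and merge the two sets of primes by an induction on formulae. Suitable base graphs come from results on the connectivity of cages. We are not aware of another proof.

From Lichter we keep the ideas of using a sum of shifts as the matrix $S$ and of splitting the twist recursively. Indeed, our polynomial $xy+yz+zx$ is essentially his three-element blurer for arity one. For odd primes we exploit, as in~\cite{GP19,DGP19}, that the characteristic does not divide the group order; the polynomial we use there is modelled on the dual discriminator of universal algebra~\cite{FP79}. Linear combinations that locally look like solutions of an unsolvable system are known as \emph{designs} in proof complexity. Beame and Riis~\cite{BR98} constructed designs recursively, in characteristic~$p$, for the onto pigeonhole principle with an excess that is a power of~$p$.

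What is new here is that the whole recursion takes place in one commutative algebra, by substitution into a fixed polynomial. This makes invertibility immediate and covers all primes and arities together. It requires no analysis of orbits, no definability argument, and no assumption on girth.

\section{Hiding the twist by majority votes}
\label{sec:proof}

\subparagraph{The construction.}
We use the structures with inner vertices only, denoted $\mathsf{CFI}_{\mathsf I}$ in~\cite{DGL23}. Let $G=(V,E,\leq)$ be a simple connected ordered graph, let $q=2^i$ with $i\geq 1$, and let $\lambda\colon E\to\Z_q$. For $u\in V$ and $v$ in its neighbourhood $N_G(u)$, put
\begin{align*}
B_u &:= \{a\in\Z_q^{N_G(u)} : \textstyle\sum a=0\},\\
N_{u,v} &:= \{(a,b)\in B_u^2 : a(v)=b(v)\},\\
C_{u,v} &:= \{(a,b)\in B_u^2 : a(v)+1=b(v)\}.
\end{align*}
The universe of $\CFI{G}{\Z_q}{\lambda}=(B,N,C,I_\lambda,\preceq)$ is the disjoint union of the gadgets~$B_u$. We call $u$ the \emph{origin} of the elements of $B_u$, and write $V(\bar a)$ for the set of origins of a tuple~$\bar a$. The preorder $\preceq$ compares elements by their origins. The $4$-ary relation $N$ compares pairs $(a,b)$ by the sets $\{(u,v):(a,b)\in N_{u,v}\}$, in an order derived from~$\leq$, and $C$ is obtained in the same way from the $C_{u,v}$. The only relation that depends on $\lambda$ is
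\[ I_\lambda := \{(a,b)\in B_u\times B_v : \{u,v\}\in E,\ a(v)+b(u)=\lambda(\{u,v\})\}. \]
We prove the theorem of~\cite{DGL23} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $k\in\mathbb N$, let $i=k+1$, and let $G=(V,E,\leq)$ be the complete graph on $4^k+k$ vertices. Whenever $\lambda,\sigma\colon E\to\Z_{2^i}$ satisfy $\sum\sigma=\sum\lambda+2^{i-1}$, we have
\[ \CFI{G}{\Z_{2^i}}{\lambda}\IM{k}{\Primes}\CFI{G}{\Z_{2^i}}{\sigma}. \]
\end{theorem}

For the rest of this section, fix $k$, this graph $G$, and $q=2^{k+1}$.

\subparagraph{Translations.}
Each gadget is an Abelian group. We write $\Gamma:=\prod_{u\in V}B_u$ multiplicatively and call its elements $g=(g_u)_{u\in V}$ \emph{translations}. They satisfy $g^q=1$, and they act on $B$ by $ga:=a+g_u$ for $a\in B_u$, and on tuples entrywise. This action preserves origins and all $N_{u,v}$ and $C_{u,v}$, hence also $\preceq$, $N$, and~$C$. It carries $I_\lambda$ to $I_{\lambda+\partial g}$, where
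\[ \partial g(\{u,v\}) := g_u(v)+g_v(u). \]
The map $\partial\colon\Gamma\to\Z_q^E$ is a homomorphism, and $\sum\partial g=0$ for all~$g$.

For $U\subseteq V$, let $g|_U$ be obtained from $g$ by setting the components outside $U$ to zero. We say that $g$ \emph{realises} $\tau\colon E\to\Z_q$ \emph{on}~$U$ if $\partial g(e)=\tau(e)$ for all edges $e\subseteq U$. All we need to know about the structures is the following.
\begin{description}
\item[(T1)] Translations preserve origins, and $g$ and $g|_U$ agree on the elements with origin in~$U$.
\item[(T2)] If $g$ realises $\sigma-\lambda$ on $U$, then its action on the elements with origin in $U$ is a partial isomorphism from the structure for $\lambda$ to the structure for~$\sigma$.
\end{description}
Twists can be moved between edges $e,e'$ that share an endpoint~$u$. Writing $\ind e$ for the indicator function of~$e$,
\begin{equation}\label{eq:move}
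\text{there is a translation } g=g|_{\{u\}} \text{ with } \partial g=\ind{e}-\ind{e'}.
\end{equation}
Indeed, for $e\neq e'$ let $g_u$ have the entry $1$ along $e$, the entry $-1$ along $e'$, and zeros elsewhere.

\subparagraph{Linear combinations of translations.}
If $\sum\tau\neq 0$, then no translation realises $\tau$ on all small sets at once. A linear combination of translations can do so, because the offending terms may cancel after restriction.

Let $p$ be any prime. The group algebra $\F_p[\Gamma]$ is the commutative ring of formal sums $s=\sum_{g\in\Gamma}c_g\,g$ with $c_g\in\F_p$. We say that $g$ \emph{occurs} in $s$ if $c_g\neq0$. Restriction extends linearly to an algebra homomorphism $s\mapsto s|_U$ of $\F_p[\Gamma]$ to itself.
\begin{itemize}
\item We say that $s$ \emph{lives on} $W\subseteq V$ if $s|_W=s$ and $s|_\emptyset=1$. In this case $s|_U=1$ for every $U$ disjoint from~$W$.
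\item We say that $s$ \emph{realises $\tau$ on $U$} if every translation occurring in $s|_U$ does. For fixed $\tau$ and~$U$, these elements form a linear subspace. If $s$ and $s'$ realise $\tau$ and $\tau'$ on $U$, then $ss'$ realises $\tau+\tau'$ on~$U$.
\end{itemize}
The first lemma provides the majority vote. It is the only place where the prime matters.

\begin{lemma}\label{lem:majority}
There is a polynomial $f$ in three variables over $\F_p$ such that
\begin{enumerate}
\item the degree of each monomial of $f$ is congruent to $2$ modulo $q$;
\item $f(x,x,y)=f(x,y,x)=f(y,x,x)=x^2$ for all $x,y\in\F_p[\Gamma]$;
\item if $x,y,z$ are units of $\F_p[\Gamma]$, then so is $f(x,y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Frobenius identity $(\sum c_g\,g)^{p^r}=\sum c_g\,g^{p^r}$.

For $p=2$, take
\[ f:=xy+yz+zx. \]
The first two properties are clear. Since $g^q=1$ for all $g$, every $q$-th power in $\F_2[\Gamma]$ is $0$ or~$1$. For units $x,y,z$ we thus have $x^q=y^q=z^q=1$ and $f(x,y,z)^q=1+1+1=1$, so $f(x,y,z)$ is a unit.

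For odd $p$, choose $r\geq1$ such that $q$ divides $\ell:=p^r-1$. Then $w^{\ell+1}=w$ for all $w\in\F_p[\Gamma]$. Take
\[ f:=y^2+(x^2-y^2)(z-y)^\ell, \]
whose monomials have degree $2$ or $\ell+2$. If $x=y$ or $z=y$, its value is $y^2$. If $z=x$, its value is $y^2+(x+y)(x-y)^{\ell+1}=x^2$. Finally, $\varepsilon:=(z-y)^\ell$ satisfies $\varepsilon^2=\varepsilon$. So for units $x,y$, the value $\varepsilon x^2+(1-\varepsilon)y^2$ of $f$ has the inverse $\varepsilon x^{-2}+(1-\varepsilon)y^{-2}$.
\end{proof}

Each application of $f$ doubles the twist and allows one more vertex to be inspected.

\begin{lemma}\label{lem:recursion}
Let $h\geq0$, let $W\subseteq V$ with $|W|\geq4^h$, and let $e$ be an edge with an endpoint $u\in W$. Then some unit $s\in\F_p[\Gamma]$ lives on $W$ and realises $2^h\ind e$ on every $U\subseteq V$ with $|U\cap W|\leq h$.
\end{lemma}

\begin{proof}
For $h=0$ take $s=1$, since a set disjoint from $W$ does not contain~$e$.

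For $h>0$, choose disjoint sets $W_1,W_2,W_3\subseteq W\setminus\{u\}$ of size $4^{h-1}$, and for each $j$ an edge $e_j$ from $u$ to~$W_j$. Let $s_j$ be the unit given by induction for $h-1$, $W_j$, and~$e_j$. By~\eqref{eq:move}, there is a translation $g_j$ that lives on $\{u\}$ and has $\partial g_j=2^{h-1}(\ind e-\ind{e_j})$. Put
\[ t_j:=g_js_j \qquad\text{and}\qquad s:=f(t_1,t_2,t_3). \]
Each $t_j$ is a unit living on $W_j\cup\{u\}$. Hence $s$ is a unit, and it lives on $W$ because $f(1,1,1)=1$. Now let $|U\cap W|\leq h$.

Suppose first that $|U\cap W_j|\leq h-1$ for all~$j$. Then each $t_j$ realises $2^{h-1}\ind e$ on~$U$. A monomial in $t_1,t_2,t_3$ whose degree is $2$ modulo $q$ therefore realises $2^h\ind e$ on $U$, and so does~$s$.

Otherwise, $U\cap W$ is contained in one of the $W_j$, so that $U$ misses $u$ and the other two sets. Then two of $t_1|_U$, $t_2|_U$, $t_3|_U$ equal $1$, and they outvote the third:
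\[ s|_U=f(t_1|_U,t_2|_U,t_3|_U)=1. \]
As $u\notin U$, the edge $e$ is not contained in $U$. So $s$ again realises $2^h\ind e$ on~$U$.
\end{proof}

\subparagraph{Winning the game.}
Duplicator has to respect the pebbles that stay on the board. She does so by collecting the twist on one edge and applying Lemma~\ref{lem:recursion} away from the pebbles.

\begin{lemma}\label{lem:extension}
Let $\tau\colon E\to\Z_q$ satisfy $\sum\tau=2^k$, and let $g\in\Gamma$ realise $\tau$ on a set $X$ with $|X|\leq k$. Then there is a unit $s\in\F_p[\Gamma]$ that realises $\tau$ on every $U$ with $|U|\leq k$, and such that $\gamma|_X=g|_X$ for every translation $\gamma$ occurring in~$s$.
\end{lemma}

\begin{proof}
Put $W:=V\setminus X$, so that $|W|\geq4^k$, and fix an edge $e$ with an endpoint $u\in W$. If $e'$ is an edge with an endpoint $w\in W$, then $\ind{e'}-\ind e$ is the image under $\partial$ of a translation living on~$W$. This is~\eqref{eq:move} if $w=u$, and otherwise we apply~\eqref{eq:move} twice, via the edge $\{w,u\}$. The function $\rho:=\tau-\partial g$ has sum $2^k$ and vanishes on the edges with no endpoint in~$W$. Hence some translation $g'$ living on $W$ satisfies
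\[ \partial g'=\sum_{e'\in E}\rho(e')(\ind{e'}-\ind e)=\tau-\partial g-2^k\ind e. \]
Let $s'$ be the unit from Lemma~\ref{lem:recursion} for $k$, $W$, and~$e$. Then $s:=gg's'$ realises $\tau$ on every $U$ with $|U|\leq k$. The last claim holds because $g's'$ lives on~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\mu,\nu\in\{\lambda,\sigma\}$ and tuples $\bar a,\bar b$ over $B$, write $(\mu,\bar a)\sim(\nu,\bar b)$ if some translation maps $\bar a$ to $\bar b$ and realises $\nu-\mu$ on $V(\bar a)$. This is an equivalence relation, because $\partial$ is a homomorphism and translations preserve origins. It is preserved when corresponding entries are deleted or permuted.

Duplicator maintains the invariant $(\lambda,\bar a)\sim(\sigma,\bar b)$ for the pebbled tuples. It holds at the start, and by (T2) it implies that the pebbles define a partial isomorphism.

Suppose that Spoiler names $p$ and picks up $2m$ pebble pairs. Let $\bar a,\bar b$ be the tuples that remain pebbled, of length at most $k-2m$, and let $g$ witness $(\lambda,\bar a)\sim(\sigma,\bar b)$. Take the unit $s=\sum_\gamma c_\gamma\gamma$ from Lemma~\ref{lem:extension} for $\tau=\sigma-\lambda$ and $X=V(\bar a)$. The action of $\Gamma$ on $B^m$ extends linearly to an action of $\F_p[\Gamma]$ on the vector space with basis~$B^m$. Let $S$ be the matrix of~$s$, that is,
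\[ S(\bar x,\bar y):=\sum_{\gamma\,:\,\gamma\bar y=\bar x}c_\gamma. \]
It is invertible because $s$ is a unit. For each class $K$ of $\sim$, define subsets of $B^m\times B^m$ by
\[ P_K:=\{(\bar x,\bar y):(\lambda,\bar a\bar x\bar y)\in K\},\qquad
   P'_K:=\{(\bar x,\bar y):(\sigma,\bar b\bar x\bar y)\in K\}, \]
and let $M_K$ and $M'_K$ be their characteristic matrices. We claim that $SM_K=M'_KS$.

Fix $\bar x,\bar y\in B^m$ and put $U:=V(\bar a\bar x\bar y)$, so that $X\subseteq U$ and $|U|\leq k$. We have
\[ (SM_K)(\bar x,\bar y)=\sum_\gamma c_\gamma\,M_K(\gamma^{-1}\bar x,\bar y),\qquad
   (M'_KS)(\bar x,\bar y)=\sum_\gamma c_\gamma\,M'_K(\bar x,\gamma\bar y). \]
By (T1), neither sum changes if we replace the coefficients of $s$ by those of~$s|_U$. Every $\gamma$ occurring in $s|_U$ realises $\sigma-\lambda$ on $U$ and maps $\bar a$ to~$\bar b$. It therefore witnesses
\[ \bigl(\lambda,(\bar a,\gamma^{-1}\bar x,\bar y)\bigr)\sim\bigl(\sigma,(\bar b,\bar x,\gamma\bar y)\bigr), \]
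which gives $M_K(\gamma^{-1}\bar x,\bar y)=M'_K(\bar x,\gamma\bar y)$. So the two sums now agree term by term, and the claim follows.

In particular, $P_K$ is empty exactly when $P'_K$ is. Duplicator plays $S$ together with the non-empty sets $P_K$ and~$P'_K$. Wherever Spoiler then places the pebbles, the two new positions lie in the same class~$K$, so the invariant is restored.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Take $\lambda=0$ in Theorem~\ref{thm:main}. By the two standard properties recalled in Section~\ref{sec:earlier}, the resulting structures are non-isomorphic, and a single polynomial-time property separates them for all~$k$. With Theorem~\ref{thm:logic}, we recover both consequences drawn in~\cite{DGL23}.

\begin{corollary}
For every $k$, the equivalence $\IM{k}{\Primes}$ is strictly coarser than isomorphism on finite structures. Moreover, some polynomial-time property is not definable in any of the logics $\mathrm{LA}^k(\Primes)$, and hence not in any extension of fixed-point logic by their linear-algebraic operators.
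\end{corollary}

The structures in~\cite{DGL23} have size super-exponential in~$k$, and the authors ask whether the resulting sub-logarithmic lower bound on the number of pebbles can be improved. Our structures are also large, but only because of the degree of~$G$, which is easily reduced.

\begin{corollary}
For every $k\geq2$ there are non-isomorphic $\IM{k}{\Primes}$-equivalent CFI-structures with at most $2^{6k+4}$ elements, over a base graph of maximum degree~$3$.
\end{corollary}

\begin{proof}
Take $G$, $\lambda$, $\sigma$ as in Theorem~\ref{thm:main}, and put $n=4^k+k$ and $q=2^{k+1}$. Form $G'$ by replacing each vertex $u$, with neighbours $v_1,\dots,v_{n-1}$, by a path $u_1,\dots,u_{n-1}$ in which $u_j$ inherits the edge towards~$v_j$. Order $G'$ arbitrarily, and extend $\lambda$ and $\sigma$ by zero on the path edges. The two CFI-structures over $G'$ have different total twists and at most $n^2q^2\leq2^{6k+4}$ elements.

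Let $g\in\Gamma$ act on the gadget of $u_j$ by adding
\[ g_u(v_j),\qquad \sum_{l<j}g_u(v_l),\qquad -\sum_{l\leq j}g_u(v_l) \]
along the inherited edge, the edge to $u_{j-1}$, and the edge to $u_{j+1}$, respectively. These values sum to zero, and the value for the missing edge at either end of the path is zero, so this defines an action of~$\Gamma$. It changes the twists of the inherited edges by $\partial g$ and leaves those of the path edges unchanged. Thus (T1) and (T2) hold if we declare $u$ to be the origin of all elements in the gadgets along its path. The proof of Theorem~\ref{thm:main} uses nothing else about the structures, so it applies unchanged.
\end{proof}

Hence the invertible-map test needs at least logarithmically many pebbles, in terms of the size of the structures, to decide isomorphism. We leave open whether it needs linearly many, as the Weisfeiler-Leman method does.

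\end{document}
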